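# A short proof of diffusion for translation-invariant quantum master equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark, De Roeck and Maes proved that a quantum particle on $\mathbb Z^d$, evolving under a translation-invariant Lindblad equation, has an asymptotic velocity, obeys a central limit theorem, and has linearly growing second moments. We derive all three statements, with the formulas for the velocity and covariance, from one scalar differential inequality. The proof needs no spectral perturbation theorem, no decay estimate, and no trace-norm regularity of the state. The central limit theorem holds for every initial state, and the moment statements need only a finite initial second moment.

## 1. Introduction

### Known proofs

The result in question is Theorem 2.3 of Clark, De Roeck and Maes [1]. Their proof, the only one I know for this class of models, decomposes the generator into momentum fibers $L_p$. It then uses:

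1. a trace-norm differentiation lemma, proved with the singular value decomposition and operator monotonicity of the square root [1, Lemma 4.1];
2. $C^2$ dependence on $p$ of the fibers of the initial state [1, Proposition 3.1];
3. Kato's perturbation theory for the leading eigenvalue of $L_p$ and its spectral projection [1, Lemma 4.2];
4. exponential decay of the complementary part of $e^{tL_p}$, uniformly in small $p$;
5. decay of the first two $p$-derivatives of that part, to obtain the moments.

The spectral method is also used for related models [2, 3]. For a disordered Lindblad equation started at one site, Fröhlich and Schenker [4] obtain second moments from a propagation estimate, a twice differentiated semigroup and a Tauberian theorem. For open quantum walks with a finite-dimensional internal space, central limit theorems have been proved using quantum trajectories, a Poisson equation, an ergodic theorem and the martingale central limit theorem [5, 6].

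### What is new

The proof below uses none of items 1–5, and no stochastic process. We add two small bounded terms to the observable $e^{is\xi\cdot(X-vt)}$. The expectation $z_s(t)$ of the corrected observable satisfies

$$
z_s'(t)=-\tfrac12 s^2(\xi\cdot\sigma\xi)\,z_s(t)+o(s^2)\qquad\text{uniformly in }t\ge0 .
$$

Taking $s=t^{-1/2}$ gives the central limit theorem. Letting $s\to0$ at fixed $t$ gives the moments.

The correction is the classical perturbed test function method; see Kurtz [7] and Papanicolaou [8]. Catana, Bouten and Guţă [9] combine the same two-term correction with the Trotter–Kato theorem to obtain Gaussian limits for the output of finite-dimensional open systems.

The contribution here is to carry this method to the setting of [1], and to show that the same estimate also gives the existence and asymptotics of the moments. These do not follow from convergence in distribution, and they are the reason for the regularity theory in [1]. We replace that theory by one Cauchy–Schwarz inequality, (12) below. Only bounded functions of $X$ are ever multiplied with other operators, so no domain questions arise.

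Apart from elementary integration theory and basic properties of the trace, the only result we invoke is Lévy's continuity theorem: pointwise convergence of characteristic functions to that of a probability measure implies weak convergence to that measure.

## 2. The model and the theorem

Identify $\ell^2(\mathbb Z^d)$ with $L^2(\mathbb T^d)$ so that the position operator $X$ satisfies $(e^{ip\cdot X}\psi)(k)=\psi(k-p)$. A function $F\in L^\infty(\mathbb T^d)$ also denotes the operator of multiplication by $F$. We write $\rho(k_1,k_2)$ for the momentum kernel of a trace-class operator $\rho$.

The model of [1] is specified by a real function $H$ on $\mathbb T^d$, a probability measure $\nu$ on $\mathbb T^d$, and a measurable family of functions $M_\theta(k_1,k_2)$. For each $\theta$, multiplication of kernels by $M_\theta$ is a completely positive map. Applying this map to a positive constant kernel shows that

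$$
M_\theta(k_2,k_1)=\overline{M_\theta(k_1,k_2)} .\tag{1}
$$

Put $R(k)=\int M_\theta(k,k)\,d\nu(\theta)$. The Lindblad generator is the bounded operator on the trace class given by

$$
\begin{aligned}
(L\rho)(k_1,k_2)={}&\Big[iH(k_2)-iH(k_1)-\tfrac12R(k_1)-\tfrac12R(k_2)\Big]\rho(k_1,k_2)\\
&+\int M_\theta(k_1-\theta,k_2-\theta)\,\rho(k_1-\theta,k_2-\theta)\,d\nu(\theta).
\end{aligned}\tag{2}
$$

If $\rho_0$ is a density matrix, so is $\rho_t=e^{tL}\rho_0$. Expectation in the position distribution is written

$$
\mathbb E_t f(X)=\sum_{x\in\mathbb Z^d}f(x)\,\langle x|\rho_t|x\rangle .
$$

For $F\in L^\infty(\mathbb T^d)$ and $f\in L^1(\mathbb T^d)$, let $\langle F,f\rangle=\int Ff\,dk$. For an operator on $L^1$, a star denotes its transpose on $L^\infty$. The generator of the momentum distribution is

$$
(Af)(k)=\int M_\theta(k-\theta,k-\theta)f(k-\theta)\,d\nu(\theta)-R(k)f(k).
$$

We make two assumptions.

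**(L) Locality.** The functions $H$ and $M_\theta$ are $C^2$, and $\int\|M_\theta\|_{C^2}\,d\nu(\theta)<\infty$.

**(D) Dissipativity.** Zero is an isolated, algebraically simple eigenvalue of $A$ on $L^1$, with eigenvector $P$ normalized by $\langle1,P\rangle=1$.

Since $A^*1=0$, assumption (D) says that $A$ is invertible on the functions of integral zero. As in [1], let $S$ be the reduced resolvent, the bounded operator on $L^1$ determined by

$$
-ASf=-SAf=f-\langle1,f\rangle P,\qquad SP=0,\qquad \langle1,Sf\rangle=0.\tag{3}
$$

Because $A$ commutes with complex conjugation, $P$ is real and $S$ preserves real functions.

Let $\nabla_1,\nabla_2$ be the gradients in the two arguments of $M_\theta$. Define

$$
w_\theta(k)=-\operatorname{Im}\nabla_1M_\theta(k,k),\qquad
C_{ij}(k)=\operatorname{Re}\int\nabla_{1,i}\nabla_{2,j}M_\theta(k,k)\,d\nu(\theta),
$$

$$
(V_jf)(k)=\partial_jH(k)f(k)+\int w_{\theta,j}(k-\theta)f(k-\theta)\,d\nu(\theta).
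$$

The velocity and covariance are

$$
v_j=\langle1,V_jP\rangle,\qquad
\sigma_{ij}=\langle C_{ij},P\rangle+\big\langle1,(V_iSV_j+V_jSV_i)P\big\rangle.\tag{4}
$$

**Theorem.** *Assume (L) and (D), and let $\rho_0$ be any density matrix.*

**(a)** *The matrix $\sigma$ is positive semidefinite. As $t\to\infty$, the law of $(X-vt)/\sqrt t$ in the state $\rho_t$ converges weakly to the centered Gaussian with covariance $\sigma$.*

**(b)** *If $\mathbb E_0|X|^2<\infty$, then $\mathbb E_t|X|^2<\infty$ for all $t$, and as $t\to\infty$,*

$$
\mathbb E_tX=vt+O(1),\qquad
\frac1t\,\mathbb E_t\big[(X_i-v_it)(X_j-v_jt)\big]=\sigma_{ij}+O(t^{-1/2}).
$$

By the first formula in (b), the second also holds with centering at the exact mean. Section 4 checks that this theorem contains that of [1].

## 3. Proof

Fix $\xi\in\mathbb R^d$ and put $a=\xi\cdot\sigma\xi$. For $0<s\le1$ and $F\in L^\infty$, define

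$$
Z_t=\xi\cdot(X-vt),\qquad U=e^{isZ_t/2},\qquad [F]_{t,s}=\operatorname{Tr}(\rho_t\,UFU).
$$

Both outer factors are $U$. Since $U$ is unitary and $\rho_t$ is a density matrix,

$$
[1]_{t,s}=\mathbb E_te^{isZ_t},\qquad \big|[F]_{t,s}\big|\le\|F\|_\infty .\tag{5}
$$

### Step 1. The equation of motion

Write $k_\pm=k\pm s\xi/2$. Define a bounded operator on $L^\infty$ by

$$
\begin{aligned}
(K_sF)(k)={}&\Big[iH(k_+)-iH(k_-)-\tfrac12R(k_-)-\tfrac12R(k_+)\Big]F(k)\\
&+\int M_\theta(k_-,k_+)F(k+\theta)\,d\nu(\theta),
\end{aligned}
$$

and let $G_s=K_s-is\,\xi\cdot v$. We claim that

$$
\frac d{dt}[F]_{t,s}=[G_sF]_{t,s}.\tag{6}
$$

This is the usual fiber equation, written for observables. To verify it, let $\tau$ be a trace-class operator with continuous kernel. Then $\operatorname{Tr}(F\tau)=\int F(k)\tau(k,k)\,dk$. Indeed, convolution $J_n$ with the Fejér kernel $j_n$ tends strongly to the identity, so we can pass to the limit in the Hilbert–Schmidt identity

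$$
\operatorname{Tr}(F\tau J_n)=\iint F(k)\,\tau(k,k')\,j_n(k'-k)\,dk'\,dk.
$$

Let $W=e^{is\xi\cdot X/2}$. The operator $W\tau W$ has kernel $\tau(k_1-s\xi/2,\,k_2+s\xi/2)$, so

$$
\operatorname{Tr}(\tau\,WFW)=\int F(k)\,\tau(k_-,k_+)\,dk.
$$

By (2), $L\tau$ also has a continuous kernel. Apply the last formula to $L\tau$, and substitute $k\mapsto k+\theta$ in the integral term of (2). This gives

$$
\operatorname{Tr}\big((L\tau)\,WFW\big)=\operatorname{Tr}\big(\tau\,W(K_sF)W\big).
$$

Both sides are trace-norm continuous in $\tau$, and operators with continuous kernels are dense. The identity therefore holds for $\tau=\rho_t$. Since $UFU=e^{-ist\,\xi\cdot v}\,WFW$, equation (6) follows.

### Step 2. The scalar inequality

Let $D_l=\xi\cdot\nabla_l$ for $l=1,2$. Taylor's formula gives, with the right sides evaluated at $(k,k)$,

$$
\begin{aligned}
M_\theta(k_-,k_+)&=M_\theta+\tfrac s2(D_2-D_1)M_\theta+\tfrac{s^2}8(D_2-D_1)^2M_\theta+o(s^2),\\
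\tfrac12\big[M_\theta(k_-,k_-)+M_\theta(k_+,k_+)\big]&=M_\theta+\tfrac{s^2}8(D_2+D_1)^2M_\theta+o(s^2).
\end{aligned}
$$

For each $\theta$ the remainders are uniform in $k$, and they are bounded by a constant times $s^2\|M_\theta\|_{C^2}$. By (L) and dominated convergence, the $\nu$-integrals of their supremum norms are $o(s^2)$. Also $H(k_+)-H(k_-)=s\,\xi\cdot\nabla H(k)+o(s^2)$, uniformly in $k$.

By (1), on the diagonal we have $\frac12(D_2-D_1)M_\theta=i\,\xi\cdot w_\theta$, and $D_1D_2M_\theta$ is real. Put

$$
B=\sum_j\xi_j(V_j^*-v_j),\qquad c=\xi\cdot C\xi .
$$

Then, in operator norm and in $L^\infty$ respectively,

$$
G_s=A^*+isB+O(s^2),\qquad G_s1=isB1-\tfrac12s^2c+o(s^2).\tag{7}
$$

Define the bounded real functions

$$
g=S^*B1,\qquad q=c+2Bg,\qquad h=S^*q .
$$

By (4), $\langle B1,P\rangle=0$. Moreover,

$$
\langle q,P\rangle=\langle c,P\rangle+2\sum_{i,j}\xi_i\xi_j\big\langle1,(V_i-v_i)S(V_j-v_j)P\big\rangle=a,
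$$

because the terms containing $v$ vanish by (3). The transpose of (3) is $A^*S^*F=\langle F,P\rangle-F$. Hence

$$
A^*g=-B1,\qquad A^*h=a-q.\tag{8}
$$

Now set $u_s=1+isg-\frac12s^2h$. By (7) and (8),

$$
G_su_s=is\,(B1+A^*g)-\tfrac12s^2(q+A^*h)+o(s^2)=-\tfrac12as^2u_s+o(s^2)
$$

in $L^\infty$, where the last equality also uses $u_s=1+O(s)$. By (5) and (6), the function $z_s(t)=[u_s]_{t,s}$ therefore satisfies

$$
\boxed{\ \big|z_s'(t)+\tfrac12as^2z_s(t)\big|\le s^2\varepsilon(s)\quad\text{for all }t\ge0,\ }\tag{9}
$$

where $\varepsilon(s)\to0$ as $s\to0$, and $\varepsilon$ depends on neither $t$ nor $\rho_0$.

By (5), we also have $z_s(t)=\mathbb E_te^{isZ_t}+O(s)$ uniformly in $t$. In particular, $z_s$ is uniformly bounded, and $z_s(0)\to1$ as $s\to0$.

### Step 3. The central limit theorem

Take $s=t^{-1/2}$ and integrate (9) over $[0,t]$ with an integrating factor:

$$
\big|z_s(t)-e^{-a/2}z_s(0)\big|\le e^{|a|/2}\,\varepsilon(s).
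$$

Letting $t\to\infty$ gives, for every $\xi$,

$$
\mathbb E_t\,e^{i\xi\cdot(X-vt)/\sqrt t}\longrightarrow e^{-\xi\cdot\sigma\xi/2}.
$$

The left side has modulus at most one, so $\sigma\ge0$. Lévy's continuity theorem proves (a).

### Step 4. The moments

Now fix $t$ and let $s\to0$. By (9), $z_s'=O(s^2)$, so $z_s\to1$ uniformly on $[0,t]$. Integrating (9) then gives

$$
z_s(t)-z_s(0)=-\tfrac12as^2t+o(s^2).\tag{10}
$$

Define

$$
n_t(s)=\frac1s\Big(\mathbb E_t\big[2-2\cos(sZ_t)\big]\Big)^{1/2},\qquad
m_t=(\mathbb E_tZ_t^2)^{1/2}\in[0,\infty].
$$

Since $2-2\cos y\le y^2$, we have $n_t(s)\le m_t$. Together with Fatou's lemma, this shows that $n_t(s)\to m_t$. From the definition of $u_s$,

$$
\frac{2\,(1-\operatorname{Re}z_s(t))}{s^2}
=n_t(s)^2+\frac2s\operatorname{Im}[g]_{t,s}+\operatorname{Re}[h]_{t,s}.\tag{11}
$$

It remains to control the middle term. Since $g$ is real, $\operatorname{Tr}(\rho_tU^*gU)$ is real. Also $(U-U^*)(U-U^*)^*=2-2\cos(sZ_t)$. The Cauchy–Schwarz inequality for the Hilbert–Schmidt norm gives

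$$
\begin{aligned}
\big|\operatorname{Im}[g]_{t,s}\big|
&\le\big|\operatorname{Tr}\big(\rho_t(U-U^*)gU\big)\big|\\
&\le\|\rho_t^{1/2}(U-U^*)\|_{\rm HS}\,\|gU\rho_t^{1/2}\|_{\rm HS}
\le s\,n_t(s)\,\|g\|_\infty .
\end{aligned}\tag{12}
$$

Insert (11) and (12), at times $t$ and $0$, into the real part of (10):

$$
\big|n_t(s)^2-n_0(s)^2-at\big|\le2\|g\|_\infty\big(n_t(s)+n_0(s)\big)+2\|h\|_\infty+o(1).\tag{13}
$$

Assume $m_0<\infty$. Then this quadratic inequality keeps $n_t(s)$ bounded as $s\to0$, so $m_t<\infty$. Passing to the limit, we obtain for every $t$

$$
\big|m_t^2-m_0^2-at\big|\le2\|g\|_\infty(m_t+m_0)+2\|h\|_\infty.\tag{14}
$$

This implies first that $m_t=O(\sqrt t)$, and then that $m_t^2=at+O(\sqrt t)$. Polarization in $\xi$ gives the second-moment formula in (b).

Finally,

$$
s^{-1}\operatorname{Im}z_s(t)=s^{-1}\,\mathbb E_t\sin(sZ_t)+\operatorname{Re}[g]_{t,s}+O(s).
$$

Divide the imaginary part of (10) by $s$ and let $s\to0$. Dominated convergence and (5) give

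$$
|\mathbb E_tZ_t-\mathbb E_0Z_0|\le2\|g\|_\infty .
$$

Hence $\mathbb E_tX=vt+O(1)$, which completes the proof. $\blacksquare$

Inequality (13) was derived without any moment assumption. It also shows that $m_t<\infty$ implies $m_0<\infty$, so the hypothesis in (b) is necessary.

## 4. Comparison with the statement in [1]

**Hypotheses.** Assumption 2.1 of [1] requires $H$ and $M_\theta$ to be $C^2$, with the Hessians of the $M_\theta$ uniformly bounded and equicontinuous. On a torus, a bound on the Hessian bounds the gradient, because each first derivative has mean zero. Therefore

$$
\|M_\theta\|_{C^2}\le\text{const}+\min_kM_\theta(k,k).
$$

The right side is $\nu$-integrable, since $R$ is bounded in [1]. So (L) holds, and equicontinuity is not needed.

Assumption 2.2 of [1] gives (D). The conditions on the initial state in [1] include that each $X_j\rho_0X_j$ is trace class, which implies $\mathbb E_0|X|^2<\infty$.

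**Formulas.** In the notation of [1], $T^{(1)}=iV$. By (1), and because the $m^{(3)}$ terms in $T^{(2)}$ cancel on integration, $\langle1,T^{(2)}_{ij}P\rangle=-\frac12\langle C_{ij},P\rangle$. Thus (4) reads

$$
v=-i\langle1,T^{(1)}P\rangle,\qquad \sigma=\beta+\beta^{\mathsf T},\qquad
\beta=-\big\langle1,(T^{(2)}+T^{(1)}ST^{(1)})P\big\rangle .
$$

This is the statement of [1], once four misprints in its arXiv version are corrected.

- The rescaled measure is defined there with the set $\sqrt t\,R-vt$. It should be $\sqrt t\,R+vt$, as the proof there uses $X-vt$.
- The factor $1/t$ is missing from the second-moment limit. It is present in the proof there.
- The Hamiltonian term of $T^{(1)}$ is printed as $-i\nabla H$. The fiber generator in [1, §3.2] and the formula $v=\langle\nabla H,P\rangle$ in [1, §3.1] both require $+i\nabla H$.
- The term $T^{(1)}ST^{(1)}$ is printed with the opposite sign, which corresponds to the opposite sign convention for $S$. For $d=1$, $M_\theta=1$, uniform $\nu$ and $H=\cos k$, the printed formula gives the impossible variance $-1$, while (4) gives $1$.

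## 5. The proof does not need a spectral gap

It is remarked in [1], without details, that exponential relaxation is not strictly necessary. Our proof uses (D) only to produce $v$, $\sigma$ and solutions of (8). The second equation in (8) need only be solved approximately.

**Proposition.** *Assume (L). Let $v\in\mathbb R^d$, and let $\sigma$ be a real symmetric matrix. For each $\xi$, define $a$, $B$ and $c$ as in Section 3, and suppose that there is a real $g\in L^\infty$ such that*

$$
A^*g=-B1,\qquad \inf_{h\in L^\infty}\|A^*h+c+2Bg-a\|_\infty=0 .
$$

*Then (a) and (b) hold, with $o(1)$ in place of $O(t^{-1/2})$.*

*Proof.* Given $\delta>0$, choose $h$ for which the displayed norm is at most $\delta$. Then (9) holds with $\varepsilon(s)+\delta/2$ in place of $\varepsilon(s)$. Step 3 gives

$$
\limsup_{t\to\infty}\big|\mathbb E_te^{iZ_t/\sqrt t}-e^{-a/2}\big|\le e^{|a|/2}\,\delta/2 .
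$$

In Step 4, equation (10) acquires an error of modulus at most $\delta s^2t/2$. The bound on the mean is unchanged, and the right side of (14) gains the term $\delta t$. Hence $\limsup_{t\to\infty}|m_t^2/t-a|\le\delta$. Let $\delta\to0$. $\blacksquare$

**Example.** Take $d=1$, $H=0$, uniform $\nu$, and $M_\theta(k_1,k_2)=4\cos k_1\cos k_2$. This belongs to the family that [1, §3.3] presents as lying outside its theorem. The equation $Af=0$ forces $f=\text{const}/\cos^2k$, so $A$ has no zero eigenvalue in $L^1$ to perturb.

With $v=0$ we have $B=0$ and $c=4\sin^2k$, and we take $g=0$. Let $h$ equal $\pi/\eta$ on $|k-\pi/2|<\eta$ and zero elsewhere, so that its average is one. Then $A^*h=4\cos^2k\,(1-h)$, and

$$
\|A^*h+c-4\|_\infty=\|4h\cos^2k\|_\infty\le4\pi\eta .
$$

Since $\eta>0$ can be arbitrarily small, the Proposition applies. This model is diffusive, with $v=0$ and $\sigma=4$.
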